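\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Mc}{{\cal M}}

\begin{document}

\title{Gravitational waves from coalescing binaries and optimal Doppler experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertotti, Vecchio and Iess mapped the sensitivity of spacecraft Doppler tracking to coalescing binaries for an unbroken record, a fixed round-trip light-time and a smooth noise spectrum. In a real link the largest disturbances enter the record twice, one round trip apart, and antenna time is limited. The aims of this paper are: (i) to obtain the exact signal-to-noise ratio (SNR) in these conditions, for any waveform, trajectory and schedule; (ii) to find the best schedule; (iii) to compute the distance that it reaches in every direction.

We consider first white noise sources. No use of ground antennas with duty cycle $d$, three-way links included, gives a mean squared SNR above $d$ times that of continuous tracking. The bound is attained, for all waveforms at once, by \emph{locked plans}, in which each contact is repeated when its own signal returns. Among plans that use one antenna at a time, no other attains it.

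With a locked plan the range scales as $(S_+S_-)^{-1/4}$, where $S_+$ and $S_-$ are the noise levels at the maxima and minima of the modulated spectrum. For an ideal chirp at an angle $\theta$ to the link, the squared SNR per unit duty cycle is the ideal value of Bertotti, Vecchio and Iess at the level $\sqrt{S_+S_-}$, times an explicit factor between $0.647\sin^4\theta$ and $\sin^2\theta$. The gain over daily passes is unbounded as $S_-/S_+\to0$. For $S_-/S_+=0.01$, $\theta=\pi/2$ and equal antenna time, the range exceeds that of daily eight-hour passes by a factor 2.1 at the distance of Saturn and 3.2 at that of Uranus. The fourth-root law extends to coloured noise; optimality of the schedule is proved for white sources.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A coherent radio link between the Earth and a distant spacecraft is a gravitational wave detector with an arm of several astronomical units \cite{EW}. It works best near the inverse of the round-trip light-time $T$, where binaries of massive black holes end their lives. The most sensitive experiment so far was made with CASSINI \cite{AITB,LRR}. Missions to the outer planets have renewed interest in the method \cite{Zwick,MM}.

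The reference analysis for binaries is that of Bertotti, Vecchio and Iess \cite{BVI}, hereafter BVI. They defined an \emph{ideal} signal-to-noise ratio (SNR), the corresponding range or \emph{ken}, and a \emph{sensitivity function} $\Upsilon$ that compares a real experiment with the ideal one. They studied $\Upsilon$ numerically for a continuous record, constant $T$ and a spectrum made of power laws.

That spectrum leaves out an important property of the link. A disturbance of the troposphere or of the ground antenna affects both the outgoing and the incoming wave, so it reappears in the data after a time $T$. This echo has been used in three ways.
\begin{enumerate}
\item It produces deep minima in the spectrum. Tinto and Armstrong \cite{TA}, in the work closest to ours, used them as a set of narrow-band detectors and estimated the sensitivity to sinusoids, bursts and backgrounds.
\item With a clock on board, the station noise can be cancelled \cite{Piran,Tinto96}. The optimal combination for continuous, stationary data is given in \cite{TDPA}.
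\item With a second, stiffer antenna, the mechanical noise of the first can be exchanged for that of the second \cite{AEAIT}.
\end{enumerate}
These works compare ways of combining given data. They do not ask when the antennas should be used. The recent forecast for a Uranus mission \cite{Zwick} includes gaps and a changing geometry, but it takes a schedule of daily eight-hour passes as given and draws the noise from a prescribed spectrum.

Here we solve the scheduling problem for a spacecraft with an ordinary coherent transponder, and compute the resulting sensitivity in closed form. The starting point is that the echo connects only those instants which a radio signal would visit by bouncing between the Earth and the probe. The benefit of the echo depends on keeping these sequences unbroken.

The paper is organized as follows. Section~II describes the signal and the noise. In Sec.~III we derive the exact SNR, prove a bound for all schedules and identify those that attain it. Section~IV gives the new sensitivity function, its behaviour over the sky and the causes of its degradation, and compares the best schedule with daily passes. Section~V contains the conclusions and the limits of the results.

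Several tools are not new. Writing the covariance of delayed noise in the time domain, with gaps and changing arms, is the approach of \cite{TDI}. The minimum-norm description of the SNR is classical \cite{Parzen}, and our use of it resembles the duality arguments of optimal experimental design \cite{Elfving}. The inverse of a uniform tridiagonal matrix is well known \cite{HO}.

Units are such that the speed of light and Newton's constant are equal to one. All spectra are one-sided.

\section{THE EXPECTED SIGNAL AND THE NOISE}

\subsection{The chirp}

For fixed geometry the Doppler signal is $\tilde s=\tilde r_\theta\tilde h$, where $h$ is the strain and $\theta$ is the angle between the source and the link. With $\xi=fT$, $\mu=\cos\theta$ and $\lambda_\pm=(1\pm\mu)/2$, the three-pulse response \cite{EW,BVI} is
\begin{equation}
\tilde r_\theta=-\lambda_--\mu e^{2\pi i\lambda_+\xi}+\lambda_+e^{2\pi i\xi}.
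\label{r}
\end{equation}
Its squared modulus can be written as
\begin{equation}
|\tilde r_\theta|^2=\frac{\sin^2\theta}{2}\left\{v(1)+\mu\left[\frac{v(\lambda_-)}{\lambda_-}-\frac{v(\lambda_+)}{\lambda_+}\right]\right\},
\qquad v(\lambda)=1-\cos2\pi\lambda\xi .
\label{r2}
\end{equation}
A Newtonian chirp with chirp mass $\Mc$ at distance $D$, averaged over the orientation of the orbit, has \cite{BVI}
\begin{equation}
|\tilde h(f)|^2=\frac{\Mc^{5/3}}{12\pi^{4/3}D^2}\,f^{-7/3}.
\label{chirp}
\end{equation}
Following BVI, we call the chirp \emph{ideal} when Eq.~\eqref{chirp} is used at all frequencies. We shall need the standard integral
\begin{equation}
\int_0^\infty\frac{1-\cos2\pi\lambda\xi}{\xi^{1+p}}\,d\xi=c_p|\lambda|^p,
\qquad c_p=\frac{\pi(2\pi)^p}{2\Gamma(1+p)\sin(\pi p/2)}\qquad(0<p<2).
\label{cp}
\end{equation}
For $\theta=\pi/2$ and white noise of level $S_0$ it gives the ideal SNR of BVI,
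\begin{equation}
\rho_{\rm id}^2=K\,\frac{\Mc^{5/3}T^{4/3}}{S_0D^2},\qquad K=\frac{c_{4/3}}{6\pi^{4/3}}\simeq0.64 .
\label{rhoid}
\end{equation}
The model \eqref{chirp} is used only in Sec.~IV. In Sec.~III the signal $s(t)$ is any square-integrable function, so that merger, ring-down and eccentricity are included.

\subsection{The noise and its echo}

Let $\phi(t)=t-T(t)$ be the time at which the wave received at $t$ was transmitted. We assume that $T$ and $\phi'$ are continuous and lie between positive constants. The output is $y=s+n$, with \cite{LRR,TDPA}
\begin{equation}
n(t)=a(t)+c(t)+\phi'(t)\left[a(\phi(t))-c(\phi(t))\right]+b(t).
\label{n}
\end{equation}
Here $a$ is the \emph{station noise} (troposphere and antenna) and $c$ is the noise of the ground clock. The term $b$ collects what enters only once: electronics, transponder and spacecraft motion. The factor $\phi'$ appears because $y$ is the derivative of a phase. We assume that plasma noise has been removed with a multi-frequency link \cite{BCI}.

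The three processes are independent and Gaussian. Unless otherwise stated they are white, $\langle a(t)a(t')\rangle=\frac12S_a\delta(t-t')$, and similarly for $c$ and $b$. Their levels lie between positive constants and may depend on time, for example through the elevation of the probe.

When $T$ and the levels are constant, the spectrum of $n$ is
\begin{equation}
S=S_+\cos^2\pi\xi+S_-\sin^2\pi\xi,\qquad S_+=4S_a+S_b,\qquad S_-=4S_c+S_b .
\label{S}
\end{equation}
In practice $S_+>S_-$, as we assume whenever Eq.~\eqref{S} is used. The minima are then at $f_m=(m+\frac12)/T$. We define
\begin{equation}
S_0=\frac{S_++S_-}{2},\qquad G=\sqrt{S_+S_-},\qquad
\epsilon=\sqrt{\frac{S_-}{S_+}}=\tanh\frac\gamma2,\qquad q=e^{-\gamma}.
\end{equation}
The mean $S_0$ is the level that a smoothed spectrum would show. With $\beta=(S_+-S_-)/4$ one has $S_0=2\beta\cosh\gamma$ and $G=2\beta\sinh\gamma$. Hence
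\begin{equation}
\frac GS=\frac{\sinh\gamma}{\cosh\gamma+\cos2\pi\xi}=\sum_{k=-\infty}^\infty(-q)^{|k|}\cos2\pi k\xi\equiv P(\xi).
\label{P}
\end{equation}
This is the Poisson kernel. It has unit mean and concentrates at half-integer $\xi$ as $\epsilon\to0$.

\section{DOPPLER RESPONSE AND TRACKING PLANS}

A \emph{tracking plan} specifies which antennas are in use at each time of an experiment $0\le t\le T_1$. An antenna in use may transmit, and may record one Doppler stream. The carrier it receives must come from an antenna that was in use at $\phi(t)$, either itself (two-way data) or another one (three-way data). In Eq.~\eqref{n}, the terms at $t$ belong to the receiver and those at $\phi(t)$ to the transmitter.

All antennas have the same noise levels. Each noise may have a part common to all of them, the rest being independent. We denote by $\nu(t)$ the number of antennas in use, and by $\rho_c$ the SNR of \emph{continuous tracking}, $\nu\equiv1$.

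\subsection{Exact signal-to-noise ratio}

Consider first plans with $\nu\le1$, in which the antenna both transmits and records. Hand-overs between stations do not change the form of Eq.~\eqref{n}, and a datum exists at $t$ when $\nu(t)=\nu(\phi(t))=1$.

Let $w$ be a filter that vanishes where there are no data, and put $w_+(t)=w(\phi^{-1}(t))$. A change of variable in the delayed terms gives
\begin{equation}
\int wn\,dt=\int\left[(w+w_+)a+(w-w_+)c+wb\right]dt .
\label{adj}
\end{equation}
The variance of this quantity is
\begin{equation}
V[w]=\frac12\int\left[S_a(w+w_+)^2+S_c(w-w_+)^2+S_bw^2\right]dt .
\label{V}
\end{equation}
The optimal squared SNR is the largest value of $(\int ws\,dt)^2/V[w]$. After rescaling $w$, it is
\begin{equation}
\rho^2=\max_w\left\{2\int ws\,dt-V[w]\right\}.
\label{var}
\end{equation}
The maximum exists because $V$ is a bounded and strictly positive form on square-integrable filters.

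Equation~\eqref{V} couples only the members of a \emph{chain} $t_0<t_1<\dots$ with $\phi(t_{k+1})=t_k$. We call \emph{run} a maximal sequence of consecutive members $t_0,\dots,t_{N-1}$ at which the antenna is in use. A run provides $N-1$ data, at $t_1,\dots,t_{N-1}$, and different runs have independent noise.

Put $J_k=dt_k/dt_0$ and $s_k=s(t_k)$. Maximizing Eq.~\eqref{var} on each run, we find
\begin{equation}
\rho^2=2\int dt_0\sum_{j,k=1}^{N-1}J_js_j\,(C^{-1})_{jk}\,J_ks_k .
\label{exact}
\end{equation}
The integral is over the starting times of the runs, and $C$ is the symmetric tridiagonal matrix
\begin{equation}
\begin{split}
C_{kk}&=J_k\,(S_a+S_c+S_b)(t_k)+J_{k-1}\,(S_a+S_c)(t_{k-1}),\\
C_{k,k+1}&=J_k\,(S_a-S_c)(t_k).
\end{split}
\label{C}
\end{equation}
This holds for any waveform, trajectory and pattern of gaps.

For constant $T$ and constant levels, $C_{kk}=S_0$ and $C_{k,k+1}=\beta$. Direct multiplication verifies that in this case \cite{HO}
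\begin{equation}
(C^{-1})_{jk}=\frac{2(-1)^{k-j}}{G}\,\frac{\sinh j\gamma\,\sinh(N-k)\gamma}{\sinh N\gamma}\qquad(j\le k).
\label{Cinv}
\end{equation}

\subsection{The best tracking plan}

We call a plan \emph{locked} if $\nu\le1$ and $\nu$ is constant along every chain. In practice, one tracks during a window shorter than $T$. When that signal comes back, one receives it and transmits again, from whichever station sees the probe, and so on. Continuous tracking is a particular case.

The epoch of a coalescence is not known in advance, so a plan cannot be timed to it. We express this by allowing the plan to be random, for instance by a uniform shift of the hour of the daily pass. Its \emph{duty cycle} is at most $d\le1$ if the mean over plans satisfies $\overline{\nu(t)}\le d$ at all times. Our main result is the following.

\emph{For every signal, every trajectory and every plan of duty cycle at most $d$,}
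\begin{equation}
\overline{\rho^2}\le d\,\rho_c^2 .
\label{main}
\end{equation}
\emph{A locked plan with a uniformly placed window gives equality for all signals at once. If $S_a\ne S_c$ at all times and every chain has at least two members, only locked plans do so among those with $\nu\le1$.}

\emph{The bound.} Let $w$ be the maximizer in Eq.~\eqref{var} for continuous tracking, and define
\begin{equation}
a_*=\tfrac12S_a(w+w_+),\qquad c_*=\tfrac12S_c(w-w_+),\qquad b_*=\tfrac12S_bw .
\end{equation}
By Eq.~\eqref{adj}, stationarity of Eq.~\eqref{var} says that these functions, inserted in Eq.~\eqref{n}, reproduce $s(t)$ on the whole record. They are a noise history that imitates the signal. Stationarity also gives $\int ws\,dt=V[w]$, so that
\begin{equation}
\rho_c^2=\int_0^{T_1}e(t)\,dt,\qquad
e=2\left(\frac{a_*^2}{S_a}+\frac{c_*^2}{S_c}+\frac{b_*^2}{S_b}\right).
\label{e}
\end{equation}
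Note that $e$ is the integrand of $V[w]$.

Now take any plan and any linear filter on its streams. The noise at the output of the filter has the form $\sum_i\int u_in_i\,dt$, where the $n_i$ are the independent white sources, of levels $S_i$. Its variance is $\frac12\sum_i\int S_iu_i^2\,dt$. If some functions $n_{i*}$ imitate the signal in every stream, the output due to the signal is $\sum_i\int u_in_{i*}\,dt$. The Schwarz inequality then gives
\begin{equation}
\rho^2\le2\sum_i\int\frac{n_{i*}^2}{S_i}\,dt .
\label{cs}
\end{equation}

To build such functions, give each antenna the histories $a_*,c_*,b_*$ while it is in use, and zero otherwise. Every recorded stream then equals $s$, whichever antennas it joins.

If the station noise has a common part of level $S'$ and individual parts of level $S''=S_a-S'$, split $a_*$ in the proportions $S'/S_a$ and $S''/S_a$. For $\nu\ge1$ its contribution to the integrand of Eq.~\eqref{cs} is
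\[
\frac{2a_*^2(S'+\nu S'')}{S_a^2}\le\nu\,\frac{2a_*^2}{S_a},
\]
and for $\nu=0$ it vanishes. The same applies to $c$ and $b$. Therefore
\begin{equation}
\rho^2\le\int_0^{T_1}\nu(t)\,e(t)\,dt .
\label{price}
\end{equation}
Since $e$ does not depend on the plan, averaging proves Eq.~\eqref{main}.

\emph{Equality.} For a locked plan, $\nu w$ is an admissible filter and $(\nu w)_+=\nu w_+$. Hence $V[\nu w]=\int\nu e\,dt$. Applying Eq.~\eqref{adj} to the imitating history gives $\int\nu ws\,dt=\int\nu e\,dt$ as well. By Eq.~\eqref{var}, the inequality \eqref{price} is an equality.

Regard the first round trip $[0,\phi^{-1}(0))$ as a circle, place on it uniformly an arc of relative length $d$, and use the chains that start there. Then $\overline{\nu(t)}=d$ at every time, and $\overline{\rho^2}=d\rho_c^2$.

\emph{Uniqueness.} Suppose that $\nu\le1$ and that equality holds for every $s$. On a given chain, the plan has an inverse covariance matrix with one block for each run and zeros elsewhere. By Eq.~\eqref{exact}, on almost every chain its mean must be $d$ times the matrix $C^{-1}$ of continuous tracking.

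Consider the element that joins the first and the last datum. For continuous tracking it is $\pm\prod_kC_{k,k+1}/\det C$, which is not zero. For the plan it has the same value if the whole chain is used, and vanishes otherwise. The whole chain is therefore used with probability $d$. No member is used with a greater probability, so the chain is used either entirely or not at all. This completes the proof.

The result covers any processing of three-way data. With antennas of equal quality, the method of \cite{AEAIT} and its generalizations cannot do better, per antenna hour, than a locked plan.

The freedom left in the window can be adapted to the purpose. If it is divided into many equally spaced parts, $\int\nu e\,dt$ tends to $d\rho_c^2$ for each given signal, with no averaging. For rare, short events one may instead wish to maximize the surveyed volume, proportional to $\rho^3$. For $\nu\le1$ we have $\rho\le\rho_c$, and so $\overline{\rho^3}\le d\rho_c^3$. This is attained by tracking either continuously or not at all, which is again a locked plan.

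\subsection{The effective spectrum of a plan}

We now compute what other plans lose. Take $\nu\le1$, constant $T$ and constant levels. Let $m_N$ be the total length of the set of starting times of runs with $N$ members, so that the antenna time is $\sum_NNm_N$.

Insert $s(t-t_c)$ in Eq.~\eqref{exact} and integrate over the epoch $t_c$. Each product $s_js_k$ becomes the autocorrelation of $s$ at the lag $(k-j)T$. Thus
\begin{equation}
\int\rho^2\,dt_c=4\int_0^\infty|\tilde s(f)|^2\sum_Nm_N\Lambda_N(fT)\,df,
\qquad\Lambda_N(\xi)=\sum_{j,k}(C^{-1})_{jk}\,e^{2\pi i(k-j)\xi}.
\label{epoch}
\end{equation}
For a periodic plan, the mean of $\rho^2$ over one period is given by the same expression, with $m_N$ counted per unit time.

To evaluate $\Lambda_N$, put $z=e^{2\pi i\xi}$ and $u_k=(-1)^k\sinh(N-k)\gamma/\sinh N\gamma$. The sequence $u_k$ solves $\beta(u_{k-1}+u_{k+1})+S_0u_k=0$, with $u_0=1$ and $u_N=0$. The solution of $(Cx)_k=z^k$ is therefore $x_k=(z^k-u_k-z^Nu_{N-k})/S$, and
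\[
\Lambda_N=\frac{N-1-2\,{\rm Re}\,\sigma}{S},\qquad\sigma=\sum_{k=1}^{N-1}u_kz^{-k}.
\]
Computing $\sum_{jk}u_jC_{jk}z^{-k}$ in the two possible orders gives $S\sigma=\beta(u_1+u_{N-1}z^{-N}-z^{-1})$. Using $u_1=\sinh\gamma\coth N\gamma-\cosh\gamma$, we obtain
\begin{equation}
\Lambda_N=\frac NS-\frac G{S^2}\,\frac{\cosh N\gamma-(-1)^N\cos2\pi N\xi}{\sinh N\gamma}.
\label{Lambda}
\end{equation}
As a check, $\Lambda_1=0$ and $\Lambda_2=1/S_0$. The second term is the cost of breaking a chain, and it is positive at every frequency.

The smallest eigenvalue of $C$ is $S_+\sin^2(\pi/2N)+S_-\cos^2(\pi/2N)$, which is at least $S_+/N^2$. Hence
\begin{equation}
\Lambda_N/N\le N^2/S_+ .
\label{cap}
\end{equation}
A plan made of short passes thus has a bounded SNR, however small $S_-$ may be.

\section{SENSITIVITY OF DOPPLER EXPERIMENTS}

We begin with an unlimited continuous record and constant $T$. The noise may now be coloured, with $S_\pm(f)$ of the same shape, so that $\epsilon$ is constant. By Eq.~\eqref{P}, the usual matched-filter formula reads
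\begin{equation}
\rho_c^2=4\int_0^\infty\frac{|\tilde s|^2}{S}\,df
=\frac4\epsilon\int_0^\infty\frac{|\tilde s(f)|^2}{S_+(f)}\,P(fT)\,df .
\label{mf}
\end{equation}
Suppose that the sum of $|\tilde s|^2/S_+$ over the frequencies $(m+\xi)/T$, $m\ge0$, is integrable on $0<\xi<1$ and continuous at $\xi=1/2$. The Poisson integral then converges to its boundary value, and
\begin{equation}
\lim_{\epsilon\to0}\epsilon\rho_c^2=\frac4T\sum_{m=0}^\infty\frac{|\tilde s(f_m)|^2}{S_+(f_m)} .
\label{teeth}
\end{equation}
At the minima of the noise Eq.~\eqref{r} gives $|\tilde r_\theta|\ge1-|\mu|$. The limit is therefore positive for any source off the axis of the link that radiates at one of the $f_m$.

Since $\epsilon S_+=G$, \emph{the ken scales as $(S_+S_-)^{-1/4}$}. The station noise enters with its fourth root, not its square root. For white sources a locked plan retains the fraction $d$ of $\rho_c^2$. Comparison with Eq.~\eqref{cap} shows that its advantage in $\rho^2$ over passes of fixed length grows as $1/\epsilon$.

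\subsection{Sensitivity function}

For the ideal chirp the fourth-root law can be made exact at every $\epsilon$. Let the spectra be proportional to $\xi^\alpha$, and let $S_0$ and $G$ denote the values at $\xi=1$. Put $p=4/3+\alpha$ and assume $0<p<2$. Equations \eqref{chirp}, \eqref{rhoid} and \eqref{mf} give
\begin{equation}
\Upsilon\equiv\frac{\rho_c^2}{\rho_{\rm id}^2}=\frac{S_0}{G}\,\frac{2I(\theta)}{c_{4/3}},
\qquad I(\theta)=\int_0^\infty\xi^{-1-p}\,|\tilde r_\theta|^2P(\xi)\,d\xi .
\label{Ups}
\end{equation}
The series \eqref{P} converges absolutely and can be integrated term by term with Eq.~\eqref{cp}. From Eq.~\eqref{r2},
\begin{align}
I(\theta)&=\frac{\sin^2\theta}{2}\left\{F(1)+\mu\left[\frac{F(\lambda_-)}{\lambda_-}-\frac{F(\lambda_+)}{\lambda_+}\right]\right\},\label{I}\\
F(\lambda)&=c_p\sum_{k=-\infty}^\infty(-q)^{|k|}\left(|k+\lambda|^p-|k|^p\right).\label{F}
\end{align}
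For $q=0$ there is no modulation, and we recover the setting of BVI.

Consider first $\theta=\pi/2$. Collecting the coefficients of $k^p$, we find $2I(\pi/2)=F(1)=c_pH_p$, where
\begin{equation}
H_p(\epsilon)=(1+q)^2\sum_{k=1}^\infty k^p(-q)^{k-1}.
\label{H}
\end{equation}
To bound this function we use the identities
\[
k^{p-2}=\frac1{\Gamma(2-p)}\int_0^\infty x^{1-p}e^{-kx}dx,\qquad
\sum_{k\ge1}(-1)^{k-1}k^2e^{-ky}=\frac{\sinh(y/2)}{4\cosh^3(y/2)} .
\]
Since $(1+q)^2/q=4\cosh^2(\gamma/2)$, they give
\begin{equation}
H_p=-\frac1{\Gamma(2-p)}\int_0^\infty x^{1-p}\,\frac d{dx}\left[\cosh\frac x2+\epsilon\sinh\frac x2\right]^{-2}dx .
\end{equation}
Thus $\Gamma(2-p)H_p$ is the mean of $X^{1-p}$ for a positive random variable $X$ whose tail probability decreases with $\epsilon$. It follows that $H_p$ increases with $\epsilon$ for $p>1$, decreases for $p<1$ and is constant for $p=1$.

The end values are $H_p(1)=1$ and, from Eq.~\eqref{teeth},
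\begin{equation}
H_p(0)=\frac{2\,(2^{1+p}-1)\,\zeta(1+p)}{c_p}.
\end{equation}
For white noise, $0.647<H_{4/3}\le1$. For the index $\alpha=-1/2$ that BVI adopt in the central band, $1\le H_{5/6}<1.18$.

We turn to the dependence on direction. \emph{For every $\epsilon$,}
\begin{equation}
\sin^4\theta\le\frac{I(\theta)}{I(\pi/2)}\le\sin^2\theta\quad(1\le p<2),
\qquad\frac{I(\theta)}{I(\pi/2)}\ge\sin^2\theta\quad(0<p\le1).
\label{sky}
\end{equation}

Since $I$ is even in $\mu$, take $0<\mu<1$. Differentiate Eq.~\eqref{F} twice, use the integral above for the powers $|k+y|^{p-2}$, and sum the geometric series. For $0<y<1$ this gives
\begin{equation}
F''(y)=\frac{c_p\,p(p-1)}{\Gamma(2-p)}\int_0^\infty\frac{x^{1-p}\,g_x(y)}{1+qe^{-x}}\,dx,
\qquad g_x(y)=e^{-xy}-qe^{-x(1-y)} .
\label{Fpp}
\end{equation}
Call a weight $W\ge0$ on $[0,1]$ \emph{left-heavy} if $W(y)\ge W(1-y)$ for $y\le1/2$. For such a weight, because $q\le1$,
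\begin{equation}
\int_0^1Wg_x\,dy\ge\int_0^{1/2}\left[W(y)-W(1-y)\right]\left[e^{-xy}-e^{-x(1-y)}\right]dy\ge0 .
\label{heavy}
\end{equation}

Integrating the relation $(F/\lambda)'=\lambda^{-2}\int_0^\lambda yF''dy$ from $\lambda_-$ to $\lambda_+$, we rewrite Eq.~\eqref{I} as
\begin{equation}
I(\theta)=\sin^2\theta\left[I(\pi/2)-\frac\mu2\int_0^1\kappa F''dy\right].
\label{Ikappa}
\end{equation}
Here $\kappa(y)$ is the triangle that rises from zero at $y=0$ to $\mu/\lambda_+$ at $y=\lambda_-$, falls to zero at $y=\lambda_+$, and vanishes beyond.

This weight is left-heavy. Indeed, $\kappa(1-y)=0$ for $y\le\lambda_-$, while $\kappa$ decreases on $[\lambda_-,\lambda_+]$, an interval symmetric about $1/2$. The integral in Eq.~\eqref{Ikappa} therefore has the sign of $p-1$. This proves both comparisons with $\sin^2\theta$, with equality at $p=1$.

For $p>1$ we have $F(0)=F'(0)=0$, so that $F(1)=\int_0^1(1-y)F''dy$. Hence
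\[
I(\theta)-\sin^4\theta\,I(\pi/2)=\frac{\mu\sin^2\theta}2\int_0^1LF''dy,\qquad L(y)=\mu(1-y)-\kappa(y).
\]
The function $L$ is piecewise linear and satisfies $\int_0^1L\,dy=\int_0^1yL\,dy=0$. At $y=0,\lambda_-,\lambda_+,1$ its values are $\mu$, $\mu(\lambda_+-1/\lambda_+)<0$, $\mu\lambda_-$ and $0$.

Let $B(y)=\int_0^y(y-u)L(u)\,du$. Then $B$ and $B'$ vanish at both ends, and $B$ is successively convex, concave and convex. It follows that $B\ge0$.

The difference $\Delta(y)=B(y)-B(1-y)$ has $\Delta(0)=\Delta'(0)=\Delta(1/2)=0$. Its second derivative is piecewise linear, with values $\mu$, $\mu(\mu-1/\lambda_+)<0$ and $0$ at $y=0,\lambda_-,1/2$. So on $[0,1/2]$ the function $\Delta$ is first convex and then concave, and is non-negative.

Thus $B$ is left-heavy. Two integrations by parts give $\int Lg_x\,dy=x^2\int Bg_x\,dy\ge0$, which with Eq.~\eqref{Fpp} completes the proof of Eq.~\eqref{sky}.

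Combining these results with Eq.~\eqref{main}, we obtain the best mean SNR available at duty cycle $d$, for white noise and the ideal chirp:
\begin{equation}
\overline{\rho^2}=d\,K\,\frac{\Mc^{5/3}T^{4/3}}{D^2\sqrt{S_+S_-}}\;\Theta(\theta,\epsilon),
\qquad0.647\sin^4\theta\le\Theta\le\sin^2\theta ,
\label{final}
\end{equation}
where $\Theta=2I(\theta)/c_{4/3}$. The best direction is $\theta=\pi/2$. The sky average lies between $8/15$ and $2/3$ of the value in that direction.

\subsection{Causes of degradation}

Narrow spectral minima might seem to be a fragile resource. We consider three effects that could spoil them.

\emph{1. The record is finite.} Take white noise and a campaign of duration $T_1=NT$. Since $G/S\le1/\epsilon$, Eq.~\eqref{Lambda} shows that the integral \eqref{epoch} falls short of $T_1$ times the unlimited-record value by a fraction at most $\coth(N\gamma/2)/(N\epsilon)$. For 40 days, $T=9600$~s and $\epsilon=0.1$, this is less than 3\%.

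There is also a bound without averaging. Let the signal vanish during the first and the last $\ell$ round trips. On a run, with $w_0=w_N=0$,
\[
\sum_{jk}w_jC_{jk}w_k=\frac14\sum_{k=0}^{N-1}\left[S_+(w_k+w_{k+1})^2+S_-(w_k-w_{k+1})^2\right].
\]
At fixed $w_\ell$, the first $\ell$ terms are minimized by $w_k\propto(-1)^k\sinh k\gamma$, and their sum is then $\frac12G\coth(\ell\gamma)\,w_\ell^2$. An unlimited record gives $\frac12Gw_\ell^2$. The same holds at the other end.

The reduced quadratic form is thus at most $\coth\ell\gamma$ times that of the unlimited record, whose SNR we call $\rho_\infty$. By Eq.~\eqref{var},
\begin{equation}
\tanh(\ell\gamma)\,\rho_\infty^2\le\rho_c^2\le\rho_\infty^2 .
\end{equation}
For $\epsilon=0.1$, margins of eight round trips secure 92\%. In the model of BVI nothing is gained by tracking after the signal has ended. Here those data are useful, because they measure the station noise that was present during the event.

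\emph{2. The light-time drifts.} Keep the levels constant, but let $T$ vary. In the variables $\omega_k=\sqrt{J_k}\,w_k$, the form \eqref{V} on a run contains the combinations $\omega_k\pm\sqrt{\phi'(t_{k+1})}\,\omega_{k+1}$. Let $\delta=\sup|\sqrt{\phi'}-1|$.

By the triangle inequality, replacing $\sqrt{\phi'}$ with 1 changes the square root of the form by at most $\delta\sqrt{S_a+S_c}\,\|\omega\|$. The resulting constant form is at least $S_-\|\omega\|^2$, and $S_a+S_c\le S_+$. The relative change is therefore at most $\delta/\epsilon$.

Hence Eq.~\eqref{Cinv}, applied to the samples $\sqrt{J_k}\,s_k$, gives $\rho$ to within a factor $1\pm\delta/\epsilon$. The quantity $\delta$ is essentially the radial velocity of the probe, of order $10^{-4}$. The bound does not depend on the length of the experiment, even if the accumulated drift moves the minima by many times their width.

\emph{3. The noise is coloured and the record has gaps.} Gaps might be expected to carry strong low-frequency noise into the minima. With a locked plan they do not.

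Take constant $T$, an unlimited experiment and arbitrary stationary spectra $S_\pm(f)$, extended as even functions. Let $\chi(t)$ be a real taper of period $T$ that vanishes outside the windows, with Fourier coefficients $\chi_m$. Use in Eq.~\eqref{var} the trial filter $\chi(t-u)w_0(t)$, where $u$ is the uniformly distributed position of the window.

The average over $u$ removes the cross terms between harmonics. The mean response is $\chi_0\int w_0s\,dt$, and the mean variance is $\int_0^\infty|\tilde w_0|^2S^\chi df$, with $S^\chi(f)=\sum_m|\chi_m|^2S(f+m/T)$. Choosing $\tilde w_0=2\chi_0\tilde s/S^\chi$, we get
\begin{equation}
\overline{\rho^2}\ge4\chi_0^2\int_0^\infty\frac{|\tilde s|^2\,df}{S_+^\chi\cos^2\pi\xi+S_-^\chi\sin^2\pi\xi},
\qquad S_\pm^\chi(f)=\sum_m|\chi_m|^2S_\pm(f+m/T).
\label{colour}
\end{equation}
The modulation survives, because a shift by $m/T$ sends minima into minima. If $S_+$ and $S_-$ have the same shape, $\epsilon$ is unchanged and the limit \eqref{teeth} applies to this bound. For white noise and a rectangular window, $\chi_0=\sum_m|\chi_m|^2=d$, and we recover $d\rho_c^2$.

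\subsection{Sensitivity of future experiments}

Realistic values of $\epsilon$ follow from the noise model of \cite{TDPA}, which describes CASSINI-class equipment with the plasma removed. At $10^{-4}$~Hz its Eqs.~(10) and (16)--(23) give, in Hz$^{-1}$,
\[
4S_a\simeq4.5\times10^{-26},\qquad4S_c\simeq2.7\times10^{-28},\qquad S_b\simeq2.9\times10^{-28},
\]
so that $\epsilon\simeq0.11$. At $2.6\times10^{-5}$~Hz and at $10^{-3}$~Hz they give $\epsilon\simeq0.17$ and $0.2$, respectively.

We compare two plans with $d=1/3$: the locked one, and one daily pass of eight hours, the schedule adopted in \cite{Zwick}. Both are optimally filtered. We take white noise, the ideal chirp and $\theta=\pi/2$, and set $\Upsilon=\overline{\rho^2}/\rho_{\rm id}^2$. For the locked plan,
\begin{equation}
\frac\Upsilon d=\frac{1+\epsilon^2}{2\epsilon}\,H_{4/3}(\epsilon).
\label{lock}
\end{equation}

At the distance of Saturn, $T\simeq9600$~s, a pass consists of runs with $N=3$. By Eq.~\eqref{cp}, the mean of $\cos2\pi\xi$ with the weight $\xi^{-7/3}\sin^2\pi\xi$ is $2^{1/3}-1$. Equation~\eqref{epoch} then gives
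\begin{equation}
\frac\Upsilon d=\frac23\,\frac{1-(2^{1/3}-1)\eta}{1-\eta^2},\qquad\eta=\frac\beta{S_0}=\frac{1-\epsilon^2}{2(1+\epsilon^2)} .
\label{pass}
\end{equation}
At the distance of Uranus, $T\simeq19200$~s, two thirds of a pass belong to runs with $N=2$ and the rest yields no data. In this case $\Upsilon/d=1/3$.

Table~\ref{tab} lists the values of these expressions. For $\epsilon$ between 0.2 and 0.1, the ken increases by a factor between 1.6 and 3.2, with no extra antenna time and no change on board. For continuous tracking with $\epsilon=0.1$, the ideal ken is 1.9 times that given by Eq.~\eqref{rhoid} at the same mean noise level.

The fourth-root law also changes the value of instrumental improvements. Lowering $\epsilon$ from 0.1 to 0.03 at fixed $S_+$ reduces the mean spectrum by less than 1\%, and a smooth model would predict almost no gain. The ken of a locked plan increases by a factor 1.8. The clock and the electronics matter as much as the troposphere, although they contribute little to the total noise power.

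The gain comes from the frequencies $f_m\ge1/2T$. Far below them the modulation gives no advantage, so it does not improve the microhertz forecasts of \cite{Zwick}.

\section{CONCLUSIONS}

We have replaced the sensitivity function of BVI with an exact expression, Eq.~\eqref{exact}, that includes the echo of the noise, gaps and a changing light-time. We have also maximized it over all ways of using a network of equal ground antennas. The optimum, Eq.~\eqref{main}, is reached by repeating each contact after one round trip, and the same plan serves for all waveforms. The resulting reach for binaries, Eq.~\eqref{final}, is set by the geometric mean of the extreme noise levels. Its ratio to the reach of daily passes has no upper limit.

These results have a definite scope. Optimality is proved for white sources and for a spacecraft without a precise clock of its own. For coloured noise we have the exact continuous-tracking value \eqref{Ups} and the lower bound \eqref{colour}, but no proof that a locked plan is the best. The figures in Table~\ref{tab} refer to the ideal chirp; for a particular source one should insert its waveform in Eq.~\eqref{exact} or \eqref{epoch}.

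A locked plan also needs well-calibrated stations spread in longitude, each able to transmit while it receives. We have not counted the time needed to set up a contact, nor modelled slow offsets between the clocks of different stations. The best CASSINI data came from a single antenna \cite{LRR}, so the full gain cannot be recovered from them. It is available to future missions whose tracking schedules have yet to be fixed.

\begin{table}[h]
\caption{\label{tab}
The locked plan and daily eight-hour passes at equal antenna time ($d=1/3$), for white noise, the ideal chirp and $\theta=\pi/2$. The entries are values of Eqs.~\eqref{H}, \eqref{lock} and \eqref{pass}. The gain is the ratio of the distances at which the two plans have the same root-mean-square SNR.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & & Locked & \multicolumn{2}{c}{Passes, $T=9600$ s} & \multicolumn{2}{c}{Passes, $T=19200$ s}\\
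$\epsilon$ & $H_{4/3}$ & $\Upsilon/d$ & $\Upsilon/d$ & gain & $\Upsilon/d$ & gain\\
\hline
0.2 & 0.739 & 1.92 & 0.75 & 1.6 & 1/3 & 2.4\\
0.1 & 0.696 & 3.51 & 0.77 & 2.1 & 1/3 & 3.2\\
0.03 & 0.662 & 11.0 & 0.77 & 3.8 & 1/3 & 5.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
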